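\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\M{\mathcal{M}}
\def\RCAo{\textup{\textsf{RCA}}_{0}^{\omega}}
\def\ACAo{\textup{\textsf{ACA}}_{0}^{\omega}}
\def\ACA{\textup{\textsf{ACA}}}
\def\WKL{\textup{\textsf{WKL}}}
\def\QFAC{\textup{\textsf{QF-AC}}}
\def\PIT{\textup{\textsf{PIT}}}
\def\PITu{\PIT_{\textup{\textsf{u}}}}
\def\LOC{\textup{\textsf{LOC}}}
\def\Z{\textup{\textsf{Z}}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Pincherle's theorem without Gandy selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pincherle's theorem says that a locally bounded function on Cantor space is bounded. Normann and Sanders showed that it is equivalent to weak K\"onig's lemma given countable choice, while without choice it is provable in $\Z_2^{\Omega}$ but not in $\Z_2^{\omega}$. They also showed that the bound can be computed from $\exists^3$, but not from any functional of type two. We give short and self-contained proofs of these results. For unprovability, we start from any countable $\omega$-model of second-order arithmetic and admit all functionals that preserve its sequences; no higher-order computability theory is involved. For non-computability, one application of Zorn's lemma replaces Gandy selection. In both cases the counterexample comes from Cantor's diagonal argument.
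\end{abstract}

\maketitle

\section{Introduction}
\subsection{Aim and motivation}\label{aim}
A locally bounded function on a compact set is bounded. This local-to-global principle goes back to Pincherle (1882). Normann and Sanders discovered in \cite{NS} that it behaves very differently from compactness: the comprehension needed to prove it depends on the presence of countable choice, and the bound is extremely hard to compute. The aim of this paper is an elementary proof of their result.

\smallskip

First of all, we recall the formulation from \cite{NS}. Let $C=2^{\N}$ be Cantor space, let $\overline{f}n=\langle f(0),\dots,f(n-1)\rangle$, and let $[\sigma]$ be the set of elements of $C$ that extend $\sigma$. For functionals $F,G$ of type two, local boundedness of $F$ with witness $G$ is the formula
\[
\LOC(F,G)\equiv(\forall f,g\in C)\big(g\in[\overline{f}G(f)]\to F(g)\leq G(f)\big).
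\]
The \emph{original} and \emph{uniform} forms of Pincherle's theorem are
\begin{gather}
(\forall F,G)(\exists N)\big(\LOC(F,G)\to(\forall g\in C)(F(g)\leq N)\big),\tag{$\PIT_o$}\\
(\forall G)(\exists N)(\forall F)\big(\LOC(F,G)\to(\forall g\in C)(F(g)\leq N)\big).\tag{$\PITu$}
\end{gather}
A \emph{weak Pincherle realiser} maps $(F,G)$ to a number $N$ as in $\PIT_o$, and a \emph{Pincherle realiser} maps $G$ to a number $N$ as in $\PITu$. The latter yields the former by ignoring $F$.

\smallskip

Secondly, the result in question is as follows. The systems involved, and the meaning of `computable', are recalled in Section \ref{prelim}.

\begin{thm}[Normann and Sanders]\label{main}\leavevmode
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item The system $\RCAo+\QFAC^{0,1}$ proves $\WKL\leftrightarrow\PIT_o$.\label{m1}
\item The system $\Z_2^{\Omega}$ proves $\PITu$, and hence $\PIT_o$. Some Pincherle realiser is computable in $\exists^3$.\label{m2}
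\item The system $\Z_2^{\omega}$ does not prove $\PIT_o$. Hence neither does any $\Pi^1_k\textup{-}\textup{\textsf{CA}}_0^{\omega}$.\label{m3}
\item No weak Pincherle realiser, and hence no Pincherle realiser, is computable in a functional of type two.\label{m4}
\end{enumerate}
\end{thm}

This comprises the two main results, items (a) and (b), of \cite[\S1.1]{NS}. In the arXiv version of that paper, they are established in Theorems 3.1, 3.14, 4.2, and 4.9 and Corollary 4.8. We prove the four items in Theorems \ref{choice}, \ref{upper}, \ref{model}, and \ref{lower}, respectively.

\subsection{Earlier proofs}\label{earlier}
The difficulty of Theorem \ref{main} lies in the two negative items.

\smallskip

First of all, the proof of \eqref{m3} in \cite{NS} builds on a model from \cite{NS19}. A countable set of reals is divided into levels, each closed under Kleene computability in a comprehension functional $S_k^2$. Every real is labelled by an index of least ordinal rank, and one must know that this labelling is computable on each level. The level function is then corrected using a measure estimate, and a type structure is generated from the resulting functionals.

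\smallskip

Secondly, the proof of \eqref{m4} in \cite{NS} needs an injection, partially computable in a given $H^2$, from the $H$-computable reals to $\N$. Such injections are supplied by \emph{Gandy selection}, which rests on the stage comparison theorem for computations in a normal functional (see \cite[\S5.4]{LN}). Gandy selection is also the basis of the later independence results for $\Z_2^{\omega}$ in \cite{NS22,NS26}. We know of no earlier proof of \eqref{m3} or \eqref{m4} that avoids this machinery.

\subsection{The present proofs}\label{present}
We keep three ideas from \cite{NS}: to use an injective labelling of reals as the witness $G$, to derive the unbounded functional from a level function, and to alter the input of a computation away from its oracle calls. The simplification is that \emph{the labelling need not be computable}.

\smallskip

For \eqref{m3}, we admit a functional into the model as soon as its values along each sequence in the model form a sequence in the model. An arbitrary external listing of these sequences then provides both the levels and the labelling. The admission criterion is that of the \emph{Banach--Mazur functionals} \cite{Mazur}, relativised to an $\omega$-model, and its extension to all finite types follows the pattern of Mulry's recursive topos \cite{Mulry}. Hunter \cite{Hunter} also extends a given second-order model to all finite types. His extension is a term model, whereas ours has as many type two functionals as possible.

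\smallskip

For \eqref{m4}, Zorn's lemma provides a maximal partial labelling in which each label is a program for the labelled real. By maximality, every oracle call concerns a labelled real.

\smallskip

The positive items \eqref{m1} and \eqref{m2} are easier, and our proofs are streamlined forms of familiar compactness arguments. For \eqref{m1} we use Grilliot's trick \cite{Grilliot}, as Kohlenbach \cite{Kohlenbach} and Normann and Sanders do, but we give the argument in full. No lemma from \cite{NS} is used.

\section{Preliminaries}\label{prelim}
We fix the logical systems in Section \ref{horm} and the notion of computation in Section \ref{hoct}. The metatheory is \textsf{ZFC}. We write $\langle k,n\rangle$ for Cantor's pairing bijection, which satisfies $\langle k,n\rangle\geq k$.

\subsection{Higher-order Reverse Mathematics}\label{horm}
The finite types are generated from the type $0$ of natural numbers by forming $\rho\to\tau$; we put $1=(0\to0)$ and $2=(1\to0)$. Atomic formulas compare terms of type $0$, and equality at higher types is defined pointwise. Kohlenbach's base theory $\RCAo$ \cite{Kohlenbach} has the following axioms:
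\begin{itemize}
\item the basic axioms for $0,1,+,\times,<$, extensionality, and quantifier-free induction;
\item the equations $\Pi xy=x$ and $\Sigma xyw=xw(yw)$ for the combinators at all types;
\item the equations $\mathbf{R}_0(f,m,0)=m$ and $\mathbf{R}_0(f,m,n+1)=f(n,\mathbf{R}_0(f,m,n))$ for primitive recursion with numerical values;
\item the choice schema $\QFAC^{1,0}$.
\end{itemize}
Here $\QFAC^{\rho,\tau}$ is the schema
\[
(\forall x^{\rho})(\exists y^{\tau})\varphi(x,y)\to(\exists\Phi^{\rho\to\tau})(\forall x^{\rho})\varphi(x,\Phi(x))
\]
for quantifier-free $\varphi$ with parameters of any type. The instance $\QFAC^{0,1}$ is \emph{countable choice}. Weak K\"onig's lemma $\WKL$ says that every infinite binary tree has a path.

\smallskip

The axiom $(\exists^2)$ provides a functional deciding $(\exists n)(f(n)=0)$ on input $f^1$. It yields arithmetical comprehension, and therefore $\WKL$ (see \cite[III.7]{Simpson}). We put $\ACAo=\RCAo+(\exists^2)$. The axiom $(S_k^2)$ provides a type two functional deciding $\Sigma^1_k$-formulas, with parameters of type at most one. Adding it to $\RCAo$ gives $\Pi^1_k\textup{-}\textsf{CA}_0^{\omega}$, and $\Z_2^{\omega}$ is the union of these systems.

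\smallskip

Finally, $\Z_2^{\Omega}=\RCAo+(\exists^3)$, where the functional $\exists^3$ decides $(\exists f^1)(Y(f)=0)$ on input $Y^2$. Taking $Y(f)=h(f(0))$ shows that $(\exists^3)$ implies $(\exists^2)$.

\subsection{Higher-order computability theory}\label{hoct}
Computability is in the sense of Kleene's schemes S1--S9 (see \cite[Ch.~5]{LN}). These define the relation $\{e\}(\vec{x})=v$ inductively, so we may argue by induction on terminating computations. If $\vec{x}$ consists of numbers and total type two functionals, then the arguments of every subcomputation are numbers and some of the same functionals. We need two features of the definition in this case.
\begin{itemize}
\item No scheme other than S8 evaluates a functional. In these schemes, the subcomputations to be called and the final value are determined by the index, the shape of the argument list, the numerical arguments, and the values of the subcomputations already called.
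\item Scheme S8 has the form $\{e\}(K,\vec{x})=K(\lambda m.\{e'\}(m,K,\vec{x}))$, where $e'$ is read off from $e$. Its subcomputations are $\{e'\}(m,K,\vec{x})$ for $m\in\N$, all of which must terminate.
\end{itemize}

\section{Pincherle's theorem and Kleene computability}\label{comp}
We show in Section \ref{suff} that $\exists^3$ computes the bound, by an argument that also goes through in $\Z_2^{\Omega}$. In Section \ref{insuff} we show that no type two functional does.

\subsection{A realiser for the uniform version}\label{suff}
The bound is the height of the tree of strings that $G$ has not yet covered.

\begin{thm}\label{upper}
The system $\Z_2^{\Omega}$ proves $\PITu$, and there is a Pincherle realiser computable in $\exists^3$.
\end{thm}
\begin{proof}
Work in $\Z_2^{\Omega}$ and fix $G$. Use $\exists^3$ to form the binary tree
\[
T_G=\{\sigma\in2^{<\N}:\text{there is no $f\in C$ such that $\sigma$ extends $\overline{f}G(f)$}\}.
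\]
No $f\in C$ is a path, since $\overline{f}G(f)\notin T_G$. By $\WKL$, there is $N$ such that $T_G$ has no element of length $N$. Thus for each $g\in C$ there is $f\in C$ with $G(f)\leq N$ and $g\in[\overline{f}G(f)]$. If $\LOC(F,G)$, then $F(g)\leq G(f)\leq N$, which proves $\PITu$.

Membership in $T_G$ is computable uniformly in $G$ and $\exists^3$. Searching for the least such $N$ therefore computes a Pincherle realiser.
\end{proof}

\subsection{Realisers for the original version}\label{insuff}
Fix any total $H:\N^{\N}\to\N$. For a partial function $p$ from $\N^{\N}$ to $\N$, say that a pair $(F,G)$ of total type two functionals \emph{fits} $p$ if
\[
F(f)=0\quad\text{and}\quad G(f)=p(f)+1\qquad\text{for all }f\in\dom p.
\]
We first find an injective $p$ such that no computation distinguishes between the pairs that fit it.

\begin{lem}\label{zorn}
There is an injective partial function $p$ from $\N^{\N}$ to $\N$ with the following property. If $\{e\}(F,G,H)=v$ for one pair $(F,G)$ that fits $p$, then the same holds for every pair that fits $p$.
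\end{lem}
\begin{proof}
By an \emph{expression} we mean $\{e\}(\vec{x})$, where each entry of $\vec{x}$ is a number or one of the symbols $F,G,H$. Let $t_0,t_1,\dots$ list the countably many terms $\lambda m.\{e\}(m,\vec{x})$ with $\vec{x}$ of this kind. Say that $i$ \emph{names} $f\in\N^{\N}$ \emph{over} $p$ if $t_i$ evaluates to $f$ for every pair that fits $p$. Call $p$ \emph{sound} if $p(f)$ names $f$ over $p$ for all $f\in\dom p$.

\smallskip

Extending $p$ shrinks the set of pairs that fit it, so a name over $p$ remains a name over every extension. Hence the union of a chain of sound functions is sound, as is the empty function. By Zorn's lemma there is a maximal sound $p$. Since some pair fits $p$, a number names at most one function, so $p$ is injective. Moreover, if $i$ names $f$ over $p$, then $f\in\dom p$; otherwise $p\cup\{(f,i)\}$ would be a larger sound function.

\smallskip

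Now suppose an expression has value $v$ for one pair that fits $p$. We show, by induction on this computation, that it has value $v$ for all such pairs. For the schemes other than S8, this is immediate from the induction hypothesis. In case of S8, the value is $K(t_i)$ for some $i$, where $K$ is one of $F,G,H$. By the induction hypothesis, $t_i$ evaluates to the same total function $f$ for all pairs that fit $p$. So $i$ names $f$, and $f\in\dom p$. Hence $K(f)$, which is $0$, $p(f)+1$, or $H(f)$, does not depend on the pair.
\end{proof}

\begin{thm}\label{lower}
No weak Pincherle realiser is computable in $H$.
\end{thm}
\begin{proof}
Suppose that $\{e\}(F,G,H)$ terminates and bounds $F$ on $C$ whenever $\LOC(F,G)$. Take $p$ from Lemma \ref{zorn}. As $p$ is injective, there is $z\in C$ with
\begin{equation}\label{diag1}
z(p(f))\neq f(p(f))\qquad\text{for all }f\in\dom p.
\end{equation}
In particular, $z\notin\dom p$. Hence, for each $N$, the following pair fits $p$:
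\[
F_N(g)=\begin{cases}N&\text{if }g=z,\\0&\text{otherwise,}\end{cases}
\qquad
G_N(f)=\begin{cases}p(f)+1&\text{if }f\in\dom p,\\N&\text{otherwise.}\end{cases}
\]
If $z\in[\overline{f}G_N(f)]$, then $f\notin\dom p$ by \eqref{diag1}, so $F_N(z)=N=G_N(f)$. Since $F_N$ vanishes elsewhere, $\LOC(F_N,G_N)$ holds. Thus $\{e\}(F_N,G_N,H)\geq N$ for every $N$. By Lemma \ref{zorn} the left-hand side is independent of $N$, a contradiction.
\end{proof}

\section{Pincherle's theorem and set existence}\label{rm}
We prove the equivalence with $\WKL$ in Section \ref{withchoice}. In Section \ref{types} we extend $\omega$-models to all finite types, and in Section \ref{nochoice} we show that $\PIT_o$ fails in the extension of every countable one.

\subsection{With countable choice}\label{withchoice}
The proof of Theorem \ref{choice} needs a tree with a $\Sigma^0_1$ definition. By the next lemma, a counterexample to $\PIT_o$ itself supplies the necessary comprehension.

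\begin{lem}\label{grilliot}
The system $\RCAo+\WKL$ proves that if $\LOC(F,G)$ and $F$ is unbounded on $C$, then $(\exists^2)$ holds.
\end{lem}
\begin{proof}
Consider the binary tree
\[
T=\{\sigma\in2^{<\N}:(\forall n\leq|\sigma|)(G(\overline{\sigma}n*00\dots)>n)\}.
\]
Given $N$, take $g\in C$ with $F(g)>N$. Then $\overline{g}N\in T$. Otherwise $f=\overline{g}n*00\dots$ satisfies $G(f)\leq n$ for some $n\leq N$, so $g\in[\overline{f}G(f)]$ and $F(g)\leq N$. Thus $T$ is infinite and has a path $z$. Put $m=G(z)$, and for $h^1$ define
\[
z_h(i)=\begin{cases}0&\text{if $h(j)=0$ for some $j$ with $m+j\leq i$},\\z(i)&\text{otherwise.}\end{cases}
\]
If $h$ has no zero, then $z_h=z$ and $G(z_h)=m$. If $j$ is the first zero of $h$, then $z_h=\overline{z}(m+j)*00\dots$ and $G(z_h)>m+j$. So the test $G(z_h)>m$ decides whether $h$ has a zero.
\end{proof}

\begin{thm}\label{choice}
The system $\RCAo+\QFAC^{0,1}$ proves $\WKL\leftrightarrow\PIT_o$.
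\end{thm}
\begin{proof}
Assume $\WKL$, and suppose that $\LOC(F,G)$ with $F$ unbounded on $C$. Countable choice gives a sequence $(x_n)$ in $C$ with $F(x_n)>n$. By Lemma \ref{grilliot}, the tree
\[
\{\sigma\in2^{<\N}:(\exists n\geq|\sigma|)(x_n\in[\sigma])\}
\]
exists. It contains $\overline{x_n}n$ for every $n$, so it has a path $z$. Hence $x_n\in[\overline{z}G(z)]$ for some $n\geq G(z)$. Then $n<F(x_n)\leq G(z)\leq n$, a contradiction.

\smallskip

Conversely, assume $\PIT_o$ and let $T$ be a binary tree with no path. By $\QFAC^{1,0}$ and bounded search, there is $G$ mapping each $f\in C$ to the least $n$ with $\overline{f}n\notin T$. Since $G$ is constant on each $[\overline{f}G(f)]$, we have $\LOC(G,G)$. So $G$ has a bound $N$ on $C$, and $T$ has no element of length $N$.
\end{proof}

\subsection{A type structure over an \texorpdfstring{$\omega$}{omega}-model}\label{types}
Let $A\subseteq\N^{\N}$ be an $\omega$-model of $\ACA_0$. That is, $A$ is non-empty and contains every function that is arithmetical in finitely many of its members. It is an $\omega$-model of $\Z_2$ if it also contains the characteristic function of every subset of $\N$ definable with parameters in the second-order structure $(\N,A)$.

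\begin{defi}\label{struct}
For each type $\rho$, we define a set $\M_\rho$ and a collection of \emph{admissible} sequences $(x_n)_{n\in\N}$ in $\M_\rho$.
\begin{itemize}
\item We put $\M_0=\N$, and the admissible sequences are the members of $A$.
\item The set $\M_{\rho\to\tau}$ consists of all $\Phi:\M_\rho\to\M_\tau$ such that $(\Phi(x_n))$ is admissible whenever $(x_n)$ is.
\item A sequence $(\Phi_n)$ in $\M_{\rho\to\tau}$ is admissible if $(\Phi_{a(n)}(x_n))$ is admissible whenever $a\in A$ and $(x_n)$ is admissible.
\end{itemize}
\end{defi}

Since $A$ contains the constants and the identity and is closed under composition, the definition directly yields the following at all types.
\begin{enumerate}
\renewcommand{\theenumi}{P\arabic{enumi}}
\item Constant sequences are admissible.\label{p1}
\item If $(x_n)$ is admissible and $a\in A$, then $(x_{a(n)})$ is admissible.\label{p2}
\item If $(\Phi_n)$ and $(x_n)$ are admissible, then so is $(\Phi_n(x_n))$.\label{p3}
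\end{enumerate}
For the same reason, $\M_1=A$. A sequence $(f_n)$ in $A$ is admissible exactly when its \emph{code} $\langle n,i\rangle\mapsto f_n(i)$ is in $A$: use the two projections of the pairing function for one direction, and composition for the other.

\begin{lem}\label{base}
The structure $\M$ satisfies $\ACAo$. If $A$ is an $\omega$-model of $\Z_2$, then $\M$ satisfies $\Z_2^{\omega}$.
\end{lem}
\begin{proof}
First of all, extensionality holds because the elements of $\M_{\rho\to\tau}$ are actual functions. Induction and the basic axioms hold because $\M_0=\N$.

\smallskip

Secondly, we interpret the constants.\footnote{If the language includes recursor constants of higher type, these have no axioms in $\RCAo$ and may be interpreted arbitrarily.} Suppose that $\Phi:\M_{\rho_1}\times\dots\times\M_{\rho_k}\to\M_\tau$, applied termwise to admissible sequences, always yields an admissible sequence. We claim that its curried form is in $\M$. For $k=1$ this is the definition. For $k>1$, let $\Psi(\vec{y})=\lambda x.\Phi(\vec{y},x)$, which lies in $\M_{\rho_k\to\tau}$ by \eqref{p1}. If $(\vec{y}_n)$ and $(x_n)$ are admissible and $a\in A$, then $(\Phi(\vec{y}_{a(n)},x_n))$ is admissible by \eqref{p2}. Thus $(\Psi(\vec{y}_n))$ is admissible, and the claim follows by induction on $k$.

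The claim applies to the arithmetical operations, and by \eqref{p3} to $\Pi$ and $\Sigma$. It also applies to $\mathbf{R}_0$. Indeed, if $(f_n)$ is admissible of type $0\to(0\to0)$, then $(n,i,j)\mapsto f_n(i,j)$ is coded in $A$ by \eqref{p2} and \eqref{p3}. So for $a,b\in A$, the function $n\mapsto\mathbf{R}_0(f_n,a(n),b(n))$ is recursive in members of $A$.

\smallskip

Thirdly, we verify $\QFAC^{1,0}$. Suppose $\M$ satisfies $(\forall f^1)(\exists n^0)\varphi(f,n)$, with $\varphi$ quantifier-free, and let $\Phi(f)$ be the least witness $n$. Let $(f_i)$ be admissible. Each term $t(f,n)$ of type $0$ in $\varphi$ is built by application from $f$, $n$, and elements of $\M$. So $\langle i,n\rangle\mapsto t(f_i,n)$ is in $A$ by \eqref{p1}--\eqref{p3}. The function $i\mapsto\Phi(f_i)$ is recursive in these finitely many members of $A$, and hence $\Phi\in\M_2$.

\smallskip

Finally, let $\varphi(f)$ be a second-order formula, and let $E(f)$ be $0$ or $1$ according as $\varphi(f)$ holds or fails in $(\N,A)$. As $\M_1=A$, the functional $E$ decides $\varphi$ in $\M$. For admissible $(f_n)$, the function $n\mapsto E(f_n)$ is definable in $(\N,A)$ from the code of $(f_n)$. It is in $A$ if $\varphi$ is arithmetical, and for every $\varphi$ if $A$ is a model of $\Z_2$. In these cases $E\in\M_2$, which gives $(\exists^2)$ and all $(S_k^2)$, respectively.
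\end{proof}

\subsection{Without countable choice}\label{nochoice}
Countable $\omega$-models of $\Z_2$ exist, by the L\"owenheim--Skolem theorem applied to $(\N,\N^{\N})$. Together with Lemma \ref{base}, the next theorem therefore yields item \eqref{m3} of Theorem \ref{main}.

\begin{thm}\label{model}
If $A$ is any countable $\omega$-model of $\ACA_0$, then $\PIT_o$ is false in $\M$.
\end{thm}
\begin{proof}
There are countably many admissible sequences in $\M_1=A$, since each has a code in $A$. List them as \emph{rows} $(f_{k,n})_{n\in\N}$ for $k\in\N$. By definition, $\Phi:A\to\N$ is in $\M_2$ exactly when $n\mapsto\Phi(f_{k,n})$ is in $A$ for each fixed $k$.

\smallskip

Every $f\in A$ occurs in some row by \eqref{p1}. Let $(k,n)$ be lexicographically least with $f=f_{k,n}$, and put
\[
r(f)=k,\qquad Y(f)=\langle k,n\rangle.
\]
For $f$ in row $k$ we have $r(f)\leq k$, so $r(f)$ and $Y(f)$ are found by comparing $f$ with the entries of rows $0,\dots,k$. This is arithmetical in the codes of these finitely many rows. Hence $r,Y\in\M_2$.

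\smallskip

Working outside $\M$, let $z\in2^{\N}$ be the diagonal sequence: $z(\langle k,n\rangle)$ is $1$ if $f_{k,n}(\langle k,n\rangle)=0$, and $0$ otherwise. Then
\begin{equation}\label{diag2}
z(Y(f))\neq f(Y(f))\qquad\text{for all }f\in A.
\end{equation}
For $f,g\in A$, define
\[
G(f)=Y(f)+1,\qquad F(g)=\max\{j\leq r(g):\overline{g}j=\overline{z}j\}.
\]
Clearly $G\in\M_2$. On row $k$, the value $F(g)$ is computed from $g$, $r(g)$, and the \emph{finite} string $\overline{z}k$. So $F\in\M_2$ as well.

\smallskip

To verify $\LOC(F,G)$ in $\M$, let $f,g\in A\cap C$ with $g\in[\overline{f}G(f)]$. Then $g$ agrees with $f$ at position $Y(f)$, and so differs from $z$ there by \eqref{diag2}. Hence $F(g)\leq Y(f)<G(f)$.

\smallskip

To see that $F$ is unbounded on $A\cap C$, fix $k$ and put
\[
z_k(\langle j,n\rangle)=\begin{cases}z(\langle j,n\rangle)&\text{if }j<k,\\0&\text{otherwise.}\end{cases}
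\]
This sequence is recursive in the codes of the first $k$ rows, so $z_k\in A\cap C$. It differs from every entry of those rows, so $r(z_k)\geq k$. Since $\langle j,n\rangle\geq j$, we also have $\overline{z_k}k=\overline{z}k$. Thus $F(z_k)\geq k$.
\end{proof}

This completes the proof of Theorem \ref{main}. We close by comparing $\M$ with the earlier models.

\begin{rem}[Scope of the construction]
First of all, $A$ needs no absoluteness properties and no closure beyond $\ACA_0$. For instance, the arithmetical functions form the second-order part of a model of $\ACAo+\neg\PIT_o$. In this model, as in every $\M$ from Theorem \ref{model}, $Y$ is an injection from Baire space to $\N$.

\smallskip

Secondly, the failure of countable choice is explicit. Each $z_k$ is in $\M$, but no sequence along which $F$ is unbounded is admissible, because $F\leq r\leq k$ on row $k$.

\smallskip

Finally, $\M$ is not closed under S1--S9, unlike the structures in \cite{NS,NS22,NS26}. The map $f\mapsto z_{r(f)+1}$ is in $\M$, but its iterates have unbounded $r$ and do not form an admissible sequence. Such closure is not required by $\Z_2^{\omega}$. Results of \cite{NS} beyond Theorem \ref{main}, such as the extension theorem for Pincherle realisers and the unprovability of $\PITu$ in the presence of countable choice, are not reproved here.
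\end{rem}

\end{document}
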